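# A short real proof of the Bogdanov–Bufetov theorems, with dimension zero for every angle

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bogdanov and Bufetov constructed, for each irrational $\theta\in(3/5,2/3)$, unimodal maps whose post-critical set factors onto the rotation by $\theta$. Under growth conditions on the continued fraction of $\theta$, they showed that this set has Hausdorff dimension zero. We give a shorter proof of their three theorems. One telescoping cross-ratio inequality replaces their a priori bounds, renormalization and complex analysis. The proof also removes the growth conditions from the dimension theorems.

## 1. Results

Let $\theta=[a_1,a_2,\dots]\in(3/5,2/3)$ be irrational, so that $a_1=a_2=a_3=1$. Put $q_0=q_1=1$ and $q_{n+1}=a_{n+1}q_n+q_{n-1}$.

A *unimodal map* is a continuous self-map $f$ of $[-r,r]$ with $f(\pm r)=r$, strictly decreasing on $[-r,0]$ and strictly increasing on $[0,r]$. For $x^2+c$ we take $r$ to be the larger fixed point. Let $x_k=f^k(0)$, and let $X$ be the closure of $\{x_k\}$.

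Write $\|x\|<\|y\|$ if $f(x)<f(y)$. A time $k\ge1$ is a *record* for $x$ if $\|f^kx\|<\|f^jx\|$ for all $1\le j<k$. Following [BB], let $R_n$ be the set of points $x$ such that:

1. $\|f^kx\|>\|x\|$ for $1\le k\le q_n$;
2. the records for $x$ in $[1,q_n]$ are exactly $q_1,\dots,q_n$;
3. if $n\ge2$, then $f^{jq_{n-1}}x\in R_{n-1}$ for $0\le j<a_n$.

The map is *$\theta$-recurrent* if $0\in R_n$ for all $n\ge1$. For such a map put
$$\delta_n^j=\frac{|x_{jq_n}|}{|x_{(j+1)q_n}|}\quad(0<j<a_{n+1}),\qquad \delta_n^{a_{n+1}}=\frac{|x_{a_{n+1}q_n}|}{|x_{q_{n-1}}|},\qquad \alpha_n=\delta_{n+1}^{a_{n+2}}.$$

We say that a $C^2$ unimodal map has a *quadratic critical point* if $f'\neq0$ away from $0$ and $f=f(0)+\varphi^2$ near $0$, with $\varphi$ a local $C^2$ diffeomorphism. A *homterval* is a nontrivial interval on which all iterates are monotone.

**Theorem.** Let $\theta\in(3/5,2/3)$ be irrational.

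**(A)** Exactly one real polynomial $x^2+c$ is $\theta$-recurrent. For $n\geq2$ it satisfies
$$|x_{q_{n-1}}|>|x_{a_{n+1}q_n}|>|x_{(a_{n+1}-1)q_n}|>\dots>|x_{q_n}|>0.$$

**(B)** If $f$ is $\theta$-recurrent and has no homtervals, then $X$ is a Cantor set and $f|_X$ is semiconjugate to the rotation by $\theta$.

**(C)** If $f$ is $\theta$-recurrent and $C^2$ with a quadratic critical point, then $\dim_HX=0$.

**(D)** If, in (C), the $a_n$ are bounded, then
$$\alpha_{n+1}^{2^{a_{n+2}}}\sim 2^{-a_{n+1}}\,\alpha_n^{2^{a_{n+1}}-1}\alpha_{n-1},\qquad \delta_n^j\sim\alpha_n^{2^j}\quad(0<j<a_{n+1}).$$
Here $\sim$ means equality up to a factor $1+O(p^n)$ for some $p<1$.

### Previous work

Lyubich and Milnor [LM] proved the theorem in the Fibonacci case $a_n\equiv1$. Bogdanov and Bufetov [BB] proved (A) and (B) as their Theorem 1.1. Their Theorem 1.2 gives (C) and (D) for bounded $a_n$. Their Theorem 1.3 gives (C) for $x^2+c$ when the indices $N_k$ of successive maxima of $(a_n)$ satisfy $N_{k+1}-N_k>2^{(5+\tau)a_{N_{k+1}}}$. Their Remark 1.4 asks for the optimal growth condition. I know of no other proof of these theorems.

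Bruin, Keller and St. Pierre [BKS] had earlier obtained rotations as factors of post-critical sets, starting from prescribed cutting times. Keller and Nowicki [KN] treated Fibonacci maps with negative Schwarzian derivative by real estimates. Shen [S] gave a real proof of decay of geometry for general smooth non-renormalizable maps of critical order at most two. We use none of these three results.

Two points about the statement of [BB, Theorem 1.2] need mention.

- It says "non-flat critical point", but the standing assumption in [BB, §3] is that $f$ is quadratic near $0$. Our class contains those maps. Higher orders behave differently: Fibonacci maps of order greater than two have bounded geometry [KN].
- It omits the factor $2^{-a_{n+1}}$. This is a misprint: the factor appears in equation (4.1) of [BB], and is required by the Fibonacci law $\alpha_n\asymp2^{-n/3}$ of [LM].

### What is new

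Part (C) holds for every $\theta$, even for $C^2$ maps. So no growth condition is needed, which answers the question in [BB].

The main simplification is Proposition 6. In [LM] and [BB], decay of geometry comes from a priori bounds, a small-ratio argument, limits of renormalizations, polynomial-like maps, quasisymmetric conjugacies and a model example. Here we exhibit a quantity that is multiplied by at least $3/2$ at every sufficiently deep level, with no initial bound on the geometry. In addition, (A) and (B) are proved without constructing a model map or ordering the whole critical orbit.

Several ideas are borrowed. Lemma 1 condenses the orbit comparisons of [BB, Lemma 2.6]. The digit-parity formula in §3 extends [LM, Lemma 2.2], and the connectedness argument there is standard kneading theory [MT]. The chain-rule identity (5.1) is used in [LM, BB]. Estimating derivatives at closest returns by cross-ratios follows [KN]. Lemma 5 is a variant of standard estimates [MS, Chapter IV].

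### Results quoted

Besides elementary facts on continued fractions, we use two general theorems. Both are also used in [LM], on which [BB] builds.

**No wandering intervals** [MS, Lemma II.3.1 and Chapter IV, Theorem A]. A $C^2$ unimodal map with a quadratic critical point satisfies:

> **(W)** Every interior point of a homterval is asymptotically periodic.

Maps without homtervals satisfy (W) vacuously.

**Yoccoz's theorem** [H; see also LM, §2]. A non-renormalizable real polynomial $x^2+c$ with recurrent non-periodic critical point is determined by the signs of its critical orbit. This is used only for uniqueness in (A).

## 2. The kneading sequence

Conjugating by $\varphi(x)=\operatorname{sgn}(x)\sqrt{f(x)-f(0)}$ turns $f$ into $t\mapsto\varphi(f(0)+t^2)$. So we may assume that
$$f(x)=\psi(x^2)$$
with $\psi$ increasing, and that $\|\cdot\|$ is the absolute value. In (C) and (D), both $\varphi$ and $\psi$ are $C^2$ diffeomorphisms. Throughout this section $x_k\ne0$ for $k\ge1$, as is the case for $\theta$-recurrent maps.

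Let $L_n$ be the largest interval $[0,z]$ on which $f^{q_n}$ is monotone. Thus $L_0=L_1=[0,r]$. Choose the sign in $g_n=\pm f^{q_n}$ so that $g_n$ increases on $L_n$. Put
$$G_n=|g_n|,\qquad L_n^+=\{x\in L_n:g_n(x)>0\},$$
$$y_{n,j}=|x_{jq_n}|\quad(0\le j\le a_{n+1}),\qquad b_n=y_{n,1},\qquad e_n=y_{n,a_{n+1}}.$$
When $n$ is understood, write $a=a_{n+1}$ and $y_j=y_{n,j}$. Then $G_{n+1}=G_{n-1}\circ G_n^a$ and $G_{n-1}(e_n)=b_{n+1}$.

The following facts are immediate from monotonicity.

- **(F1)** A point $x\ge0$ lies in $L_n$ if and only if $x_kf^k(x)\ge0$ for $0<k<q_n$.
- **(F2)** Let $u<v$ in $L_n$. If $G_nu>G_nv$, then $g_n(u)<0$. If $G_nu<G_nv$, then $g_n(v)>0$.
- **(F3)** On a closed subinterval of $L_n$, the maximum of $G_n$ is taken at an endpoint.
- **(F4)** If $n\ge1$ and $g_n(0)<0$, then $g_n\le0$ on $L_{n+1}$. Hence $G_n$ decreases on $L_{n+1}$, and $L_{n+1}$ lies to the left of $L_n^+$.

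Consider the condition
$$g_n(0)<0,\qquad y_j\in L_n^+\ \ (0<j<a),\qquad e_n\in L_{n-1}^+\qquad\text{for all }n\ge1.\tag{K}$$
By (F1), it is equivalent to the following rule.

> **Sign rule.** For $n\geq1$ and $1\le j\le a$, the signs of $x_{jq_n+l}$ and $x_l$ ($l\ge1$) first differ at $l=q_n$ if $j<a$, and at $l=q_{n-1}$ if $j=a$.

Since (K) gives $x_1<0$, it determines all the signs.

**Lemma 1.** *A $\theta$-recurrent map satisfies (K).*

*Proof.* Call $x\ge0$ *$n$-regular* if
$$x<G_nx<\dots<G_n^ax,\qquad G_n^{a-1}x\in L_n,\qquad G_n^ax\in L_{n-1}.$$
By (F2), $g_n$ is then positive at $G_n^jx$ for $0<j<a$. So (F1) gives:
$$\text{if $0$ and $x$ are $n$-regular and $g_n(x)<0$, then $x\in L_{n+1}$.}\tag{2.1}$$

We prove by induction that every $x\ge0$ in $R_{n+1}$ is $n$-regular, and that $g_{n-1}(0)<0$ if $n\ge2$. The case $n=1$ is trivial. For $n\ge2$ put
$$v=G_n^{a-1}x,\qquad u=G_nv,\qquad w=G_{n-1}v.$$
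The definition of $R_{n+1}$ gives $v\in R_n$, the inequalities $x<G_nx<\dots<G_n^ax=u<w$, and
$$G_{n-1}u<|f^ku|\qquad(0\le k<q_{n-1}).\tag{2.2}$$
By induction, $0$ and $v$ are $(n-1)$-regular.

It suffices to show that $u\in L_{n-1}$. Indeed, $G_{n-1}u<u<G_{n-1}v$ then gives $g_{n-1}(0)\le g_{n-1}(v)<0$, and (2.1) gives $v\in L_n$.

If $a_n\ge2$, then $u<w\in L_{n-1}$ and we are done. The case $n=2$ is trivial. So let $a_n=1$ and $n\ge3$, and write $g=g_{n-2}$, $G=G_{n-2}$. Then $w\in L_{n-2}$ and
$$v<u=Gw<w<Gv,$$
so $g(v)<0$ by (F2).

*Case $n=3$.* Here $g=f$, and we need $f(u)\le0$. Otherwise $G$ increases on $[u,r]$. Since $x\le v$ and $f(v)<0$, we have $Gx\ge Gv$. Hence $G^2x\ge w$ and $G^3x\ge Gw>Gu$. This says $|f^{3a+1}x|<|f^3x|$, which is impossible because there is no record strictly between $3$ and $q_4=3a+2$.

*Case $n\ge4$.* Put $m=a_{n-1}$ and $Y_j=G^j(0)$, so that $G_{n-1}=G_{n-3}\circ G^m$. We have $Gw<Gv\le Y_1$. By (F3),
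$$G\le Y_1\text{ on }[0,w],\qquad G\le Y_{j+1}\text{ on }[0,Y_j]\quad(j<m).\tag{2.3}$$
By (2.2), and because $Y_{m-1}\in R_{n-2}$,
$$G_{n-3}(G^mu)<G_{n-3}(u),\qquad G_{n-3}(G^mu)<u<Y_m<G_{n-3}(Y_{m-1}).$$
By (F4), $G_{n-3}$ decreases on $L_{n-2}$, which contains $u$ and $Y_{m-1}$. Thus $G^mu>\max(u,Y_{m-1})$. With (2.3), this forces $Gu>u$ and $Y_{j-1}<G^ju\le Y_j$ for $1\le j\le m$. So $u$ is $(n-2)$-regular. Finally, $g(u)<g(w)\le u<Gu$ gives $g(u)<0$, and (2.1) gives $u\in L_{n-1}$.

This completes the induction. Taking $x=0$, it remains to check that $g_{n-1}(e_n)>0$. As $t$ increases from $0$, both $G_n^at$ and $G_{n+1}t=G_{n-1}(G_n^at)$ initially decrease. So $G_{n-1}$ increases just to the left of $e_n$, as required. ∎

For $n\ge3$ put
$$V_n=\{x\in L_n:G_nx\le e_n\}.$$

**Lemma 2.** *Assume (K).*

**(a)** *For $n\ge2$, we have $0<y_1<\dots<y_a<b_{n-1}$.*

**(b)** *For $n\ge3$, we have $|f^kx|>e_n$ if $x\in V_n$ and $0<k<q_n$, and also if $0\le x\le e_n$ and $0<k<q_{n-1}$.*

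**(c)** *Let $n\ge3$, $x\in V_{n+1}$ and $v_j=G_n^jx$. Then $x<e_{n+1}<v_1$, and $y_{j-1}<v_j\le y_j$ for $1\le j\le a$.*

**(d)** *The map $f$ is $\theta$-recurrent.*

*Proof.* (a) By (F4), $y_{a-1}<y_a$. Since $G_n$ increases on $L_n^+$, it follows that $y_1<\dots<y_a$.

It remains to prove $e_{n+1}<b_n$ for $n\ge1$. If $n\ge2$ and $a=1$, this follows from $e_{n+1}\in L_n$ and $b_n\in L_{n-1}^+$. Otherwise both points lie in $L_n^+$, and we compare their images $b_{n+2}$ and $G_nb_n$. If $a\ge2$, then $b_{n+2}\le e_{n+2}\in L_{n+1}$ gives $b_{n+2}<b_n<G_nb_n$. If $n=1$, we need $b_3<b_2$, which follows from the case $n=2$.

Consequently $V_n$ is an interval $[0,z_n]$ containing $e_{n+1}$ and $y_{a-1}$. By (F3),
$$G_n\le y_1\text{ on }[0,e_{n+1}],\qquad G_n\le y_{j+1}\text{ on }[0,y_j]\quad(j<a).\tag{2.4}$$

(b), (c). We first prove (b) for $n=3$. Let $F=|f|$ and let $\zeta$ be the positive zero of $f$. Then $F$ decreases on $L_2=[0,\zeta]$, and $F\ge\zeta$ on $L_3$. Since $e_3\in L_2^+$, both $e_3$ and $Fe_3$ lie in $[0,\zeta]$.

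As $b_4\in L_3$, we have $Fb_4\ge\zeta>b_4=F(Fe_3)$. Hence $b_4<Fe_3$, that is, $F(Fe_3)<Fe_3$, and so $Fe_3>e_3$. Thus $F>e_3$ on $[0,e_3]$. For $x\in V_3$ we get $Fx\ge\zeta>e_3$, and also $F^2x>e_3$ because $F^3x\le e_3$.

Now assume (b) for $n$, and let $x\in V_{n+1}$. Then $x<e_{n+1}$ by (F4), so $v_j\le y_j$ for $1\le j\le a$. Since $G_{n-1}v_a\le e_{n+1}$, (b) shows that $v_a\notin V_n$. Thus $v_a>\max(e_{n+1},y_{a-1})$, which with (2.4) forces (c).

The first part of (b) for $n+1$ follows from (c) at the times $jq_n$, and from (b) for $n$ at the other times. The second part holds because $[0,e_{n+1}]\subset V_n$.

(d) We show that, for $n\ge3$, every $x\in V_n$ with $G_nx>x$ lies in $R_n$. This applies to $x=0$.

For $n=3$, (b) gives $F^2x>F^3x>x$. Also $Fx>F^2x$, since $Fx\ge\zeta$ and $F$ increases on $[\zeta,r]$.

For the step to $n+1$, part (c) and induction give $v_0,\dots,v_{a-1}\in R_n$. By (b) and (c), $|f^kx|>v_1$ for $q_n<k<q_{n+1}$, whereas $x<G_{n+1}x\le e_{n+1}<v_1$. So $x\in R_{n+1}$. ∎

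## 3. Proof of (A) and (B)

Every integer $m\ge0$ has a unique Ostrowski expansion
$$m=\sum_{k\ge1}\gamma_kq_k,\qquad 0\le\gamma_k\le a_{k+1},$$
in which $\gamma_{k-1}=0$ whenever $k\geq2$ and $\gamma_k=a_{k+1}$. Put $m_n=\sum_{k\ge n}\gamma_kq_k$. Then $m-m_n<q_n$, and $m-m_n<q_{n-1}$ if $\gamma_n=a_{n+1}$.

### Existence

Let $\varepsilon_m=(-1)^{\#\{k:\gamma_k\ne0\}}$ and $\sigma_m=\varepsilon_{m-1}\varepsilon_m$. For $m\ge1$, let $\rho(m)$ be the least $l\ge1$ with $\sigma_{m+l}\ne\sigma_l$. Equivalently, it is the least $l$ with $\varepsilon_{m+l}\ne\varepsilon_m\varepsilon_l$. We claim that
$$\rho(m)<\infty\quad\text{and}\quad\varepsilon_{\rho(m)}=-1.\tag{3.1}$$

Let $\gamma_n$ be the lowest nonzero digit of $m$. Suppose first that $\gamma_n<a_{n+1}$. Adding $l<q_n$ just juxtaposes the digits, and adding $q_n$ leaves the number of nonzero digits unchanged. So $\rho(m)=q_n$.

If $\gamma_n=a_{n+1}$, juxtaposition gives $\rho(m)\ge q_{n-1}$. Put $m'=m+q_{n-1}=m_{n+1}+q_{n+1}$. If $\gamma_{n+1}=0$ and this last addition causes no carry, then $\rho(m)=q_{n-1}$. These cases already show that $(\sigma_m)$ obeys the sign rule.

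Suppose finally that $\gamma_n=a_{n+1}$ and $\rho(m)>q_{n-1}$. The lowest nonzero digit of $m'$ has index at least $n+1$. If $n=1$, the index is at least $3$, because $\gamma_2=0$ and so there must be a carry. In either case $\rho(m')>q_{n-1}\ge\rho(q_{n-1})$. Hence
$$\rho(m)=q_{n-1}+\rho(q_{n-1}).$$
This number is $2q_{n-1}$ if $a_n\ge2$, and $\max(q_n,2)$ if $a_n=1$. It has one nonzero digit, which proves (3.1).

Now suppose that no $c\in[-2,0]$ has $\sigma_kx_k(c)>0$ for all $k\geq1$. Let $k(c)$ be the first failure. We show that $\varepsilon_{k(c)}$ is locally constant. This is a contradiction, since $k(0)=1$ and $k(-2)=4$, while $\varepsilon_1=-1$ and $\varepsilon_4=1$.

Put $k=k(c)$. If $x_k(c)\ne0$, then $k(\cdot)$ is constant near $c$. If $x_k(c)=0$ and $c'$ is near $c$, then either $k(c')=k$ or $x_k(c')$ has sign $\sigma_k$. In the latter case, $f_{c'}^k(x)=x_k(c')+O(x^2)$ shows that the signs repeat with period $k$, for a time tending to infinity as $c'\to c$. Hence $k(c')=k+\rho(k)$, and
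$$\varepsilon_{k(c')}=-\varepsilon_k\varepsilon_{\rho(k)}=\varepsilon_k.$$

So some $x^2+c$ satisfies (K). By Lemma 2, it is $\theta$-recurrent and satisfies the inequalities in (A).

### The rotation

From now on $f$ is $\theta$-recurrent and satisfies (W).

**Lemma 3.** *For $n\ge3$, we have $|x_m|\le e_n$ if and only if $m=m_n$. If moreover $\gamma_n<a_{n+1}$, then $|x_m|\in V_n$. Also, $e_n\to0$.*

*Proof.* We have $|x_{m_n}|=G_n^{\gamma_n}(|x_{m_{n+1}}|)$. Downward induction on $n$, using (2.4), gives $|x_{m_n}|\le e_n$, with $|x_{m_n}|\in V_n$ if $\gamma_n<a_{n+1}$. If $m\ne m_n$, then Lemma 2(b) with $k=m-m_n$ gives $|x_m|>e_n$.

If $e=\lim e_n>0$, then $[0,e]\subset\bigcap L_n$ is a homterval. The orbits of its interior points have the signs $\sigma_k$. By (W) they converge to cycles, which avoid the non-periodic point $0$. So $(\sigma_k)$ is eventually periodic, say with period $P$. But $\sigma_{a_{n+1}q_n+l}$ and $\sigma_l$ agree at $l=q_{n-1}-P$ and differ at $l=q_{n-1}$. For large $n$ this is a contradiction. ∎

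*Proof of (B).* Let $\Gamma$ be the closure of $\{(x_m,m\theta):m\geq0\}$ in $X\times\mathbb R/\mathbb Z$. It is invariant under $(x,t)\mapsto(fx,t+\theta)$. If $|x_m|\le e_n$, Lemma 3 gives
$$\operatorname{dist}(m\theta,\mathbb Z)\le\sum_{k\ge n}\frac{a_{k+1}}{q_{k+1}}\le\sum_{k\ge n}\frac1{q_k},$$
which tends to $0$ as $n\to\infty$. So the fibre of $\Gamma$ over $0$ is a single point.

By Lemma 3, each $x_m$, and hence each point of $X$, enters $[-e_n,e_n]$ within $q_n$ steps. So for each $x\in X$ there are times $k_i$ with $f^{k_i}x\to0$, and we may assume that $k_i\theta$ converges to some $\beta$. If $(x,s),(x,t)\in\Gamma$, then $(0,s+\beta),(0,t+\beta)\in\Gamma$, so $s=t$.

Thus the compact set $\Gamma$ is the graph of a continuous map $\pi$ with $\pi\circ f=\pi+\theta$. It is onto because its image is compact and dense.

In particular, the $x_m$ are distinct and $X$ contains no asymptotically periodic point. Since $x_{m+q_n}\to x_m$, the set $X$ is perfect. An interval in $X$ cannot be a homterval, by (W), so some iterate of it would be a neighbourhood of $0$ contained in $X$. But $G_n(0)>0$ and $G_n(e_{n+1})<e_{n+1}$, so $G_n$ has a fixed point in $(0,e_{n+1})$. These points are eventually periodic for $f$ and tend to $0$. Hence $X$ contains no interval and is a Cantor set. ∎

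*Uniqueness in (A).* Lemma 1 determines the signs of the critical orbit. The critical point is non-periodic, and $x_{q_n}\to0$ by Lemma 3. A renormalization period would therefore divide all large $q_n$, whereas $\gcd(q_n,q_{n+1})=1$. So Yoccoz's theorem applies. ∎

## 4. Distortion

From now on $f$ is as in (C), and $n$ is large unless stated otherwise. The letter $C$ denotes positive constants depending only on $f$. Put $B_n=(-b_{n-1},b_{n-1})$.

**Lemma 4.** *There are open intervals $H_n^k\ni x_k$, $1\le k\le q_n$, such that $H_n^{q_n}=B_n$ and $f$ maps each diffeomorphically onto the next. No point lies in three of them, and $\max_k|H_n^k|\to0$.*

*Proof.* Consider the maximal interval around $x_1$ on which $f^{q_n-1}$ is monotone. Each endpoint is mapped to $r$ or to some $x_k$ with $0<k<q_n$. These points lie outside $B_n$, while $x_{q_n}\in B_n$. So the image covers $B_n$, and we obtain the $H_n^k$ by pulling $B_n$ back.

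Among the indices $0<i<q_n+q_{n-1}$, only $i=q_n$ has $x_i\in B_n$. For $i>q_n$ this follows from Lemma 2(b), since $b_n\in V_{n-1}$.

If $k<q_n$ and $H_n^k$ meets $B_n$, then it contains an endpoint $\pm x_{q_{n-1}}$ of $B_n$. Hence $x_{q_{n-1}+q_n-k}\in B_n$, and $k=q_{n-1}$. So only one earlier interval can meet $B_n$. If three of the intervals had a common point, iterating until the last one became $B_n$ would produce two such earlier intervals.

If the lengths did not tend to zero, some fixed interval would be mapped monotonically into $B_n$ for infinitely many $n$. As $|B_n|\to0$, the iterates involved would be unbounded. The interval would then be a homterval whose orbits accumulate at the non-periodic point $0$, contrary to (W). ∎

Extend $\psi$ slightly to the left of $0$ as a $C^2$ diffeomorphism. Let $D_n=\psi^{-1}(H_n^1)$, and let
$$h_n=\pm f^{q_n-1}\circ\psi:D_n\to B_n$$
be increasing. Thus $g_n(x)=h_n(x^2)$. For an interval $J\subset\overline{D_n}$ put
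$$\ell(J)=\sum_{k=1}^{q_n}|f^{k-1}\psi(J)|.$$
This is additive in $J$, and is at most $4r$ by Lemma 4.

Write $h[u,v]=|h(u)-h(v)|/|u-v|$, with $h[u,u]=|h'(u)|$. The *distortion* of $h$ on an interval is $\sup|h'|/\inf|h'|$.

**Lemma 5.** *There are positive numbers $\eta_n\to0$ such that the following holds for $h=h_n$. If $u,v,v',w\in\overline{D_n}$ are in weakly monotone order, then*
$$h[v,v']\,h[u,w]\ge e^{-\eta_n\ell([v,w])}\,h[u,v]\,h[v',w].\tag{4.1}$$
*If $h(J)=(-\beta,\beta)$ and $0<\tau<1$, the distortion of $h$ on $h^{-1}[-\tau\beta,\tau\beta]$ is at most*
$$e^{2\eta_n\ell(J)}\Big(\frac{1+\tau}{1-\tau}\Big)^2.\tag{4.2}$$
*The same holds for $h=f^{q_n-k}$ on $H_n^k$, with $4r$ in place of $\ell$.*

*Proof.* Divided differences multiply under composition, so we treat the factors separately. For $x\mapsto x^2$ on one side of $0$, (4.1) holds without an error term, because
$$(v+v')(u+w)-(u+v)(v'+w)=(v'-u)(w-v)\ge0.$$
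The function $\Psi(s,t)=\log\psi[s,t]$ is $C^1$, and
$$\log\frac{\psi[v,v']\,\psi[u,w]}{\psi[u,v]\,\psi[v',w]}=\int_v^w\big(\partial_2\Psi(u,t)-\partial_2\Psi(v',t)\big)\,dt.$$
This is $o(1)\,|\psi(w)-\psi(v)|$, uniformly as $|u-v'|\to0$. Summing over the factors and using Lemma 4 gives (4.1).

For (4.2), take distinct $u,v\in h^{-1}[-\tau\beta,\tau\beta]$. Let $w$ be the endpoint of $J$ beyond $v$, as seen from $u$. Then $h[v,w]/h[u,w]\ge(1-\tau)/(1+\tau)$. Applying (4.1) to $(u,v,v,w)$ and to $(u,u,v,w)$ shows that both $|h'(v)|/h[u,v]$ and $h[u,v]/|h'(u)|$ are at least $e^{-\eta_n\ell(J)}(1-\tau)/(1+\tau)$. ∎

Put $\kappa_n=e^{-4r\eta_n}$, so that $\kappa_n\to1$.

## 5. The telescoping inequality

Let
$$A_n=h_n'(0),\qquad \Lambda_n=A_nb_{n-1}.$$
Comparing the coefficients of $x^2$ in $g_{n+1}=\pm g_{n-1}\circ g_n^a$ gives $A_{n+1}=A_n\,g_{n-1}'(e_n)\prod_{0<j<a}g_n'(y_j)$. Equivalently,
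$$\frac{\Lambda_{n+1}}{\Lambda_n}=\Bigg(\prod_{j=1}^{a-1}\frac{y_j\,g_n'(y_j)}{y_{j+1}}\Bigg)\frac{e_n\,g_{n-1}'(e_n)}{b_{n-1}}.\tag{5.1}$$

**Proposition 6.** *We have*
$$C^{-1}(3/2)^n\le\Lambda_n\le C\,(b_{n-1}/e_{n+1})^2.$$
*Consequently $e_{n+1}/b_{n-1}\to0$ and $e_n\le C\exp(-n^2/C)$.*

*Proof.* Extend the notation by $y_{n,a+1}=b_{n-1}$, and write $\delta_j=\delta_n^j=y_j/y_{j+1}$ for $1\le j\le a$.

Let $w_{n,j}\in L_n$ be the point with $g_n(w_{n,j})=y_{j+1}$. For $j<a$ this point is $y_j$. For $j=a$ it exists by Lemma 4, and lies to the left of $y_a$ by (F4). So in all cases $w_{n,j}\le y_j$.

For $0<y<w\le w_{n,a}$, inequality (4.1) applied to $(0,y^2,y^2,w^2)$ reads
$$y\,g_n'(y)\ge e^{-\eta_n\ell([y^2,w^2])}\,\frac{2}{1-y^2/w^2}\cdot\frac{g_n(y)+b_n}{g_n(w)+b_n}\,\big(g_n(w)-g_n(y)\big).\tag{5.2}$$

For $1\le j<a$, take $y=y_j$ and $w=w_{n,j+1}$. Since $(y_{j+1}+b_n)/(y_{j+2}+b_n)\ge y_{j+1}/y_{j+2}$, we get
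$$\frac{y_j\,g_n'(y_j)}{y_{j+1}}\ge e^{-\eta_n\ell([y_j^2,w_{n,j+1}^2])}\,\frac{2}{1+\delta_j}\cdot\frac{1-\delta_{j+1}}{1-\delta_j}.$$
The intervals in the exponents have disjoint interiors. So the product of the exponential factors is at least $\kappa_n$, however large $a$ is.

For the last factor of (5.1), put
$$s=\delta_{n-1}^1,\qquad t=\delta_n^1,\qquad \mu=b_{n+1}/b_{n-1}<t.$$
Apply (5.2) at level $n-1$, with $y=e_n$ and $w=w_{n-1,1}\le b_{n-1}$. The images of these points are $\mu b_{n-1}$ and $b_{n-1}/s$, so
$$\frac{e_n\,g_{n-1}'(e_n)}{b_{n-1}}\ge\kappa_{n-1}\,\frac{2}{1-\delta_a^2}\cdot\frac{(1+\mu)(1-\mu s)}{1+s}.$$
Here
$$(1+\mu)(1-\mu s)\ge1-\mu^2s^2\ge1-s^2t^2\ge\sqrt{(1-s^4)(1-t^4)}.$$

Now multiply these estimates. The factors $1-\delta_j$ telescope, and we discard the factors $2/(1+\delta_j)>1$ with $j\ge2$. This leaves
$$\frac{\Lambda_{n+1}}{\Lambda_n}\ge\kappa_n\kappa_{n-1}\,\frac{2\sqrt{(1-s^4)(1-t^4)}}{(1-t^2)(1+s)}.$$
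Put $\omega(t)=\sqrt{1-t^4}/(1+t)$, which lies in $(0,1)$ for $0<t<1$. The inequality becomes
$$\frac{\Lambda_{n+1}\,\omega(\delta_n^1)}{\Lambda_n\,\omega(\delta_{n-1}^1)}\ \ge\ \kappa_n\kappa_{n-1}\,\frac{2(1+t^2)}{1+t}\ \ge\ \frac85\,\kappa_n\kappa_{n-1}.$$
The right side exceeds $3/2$ for large $n$. This proves the lower bound.

For the upper bound, let $y=e_{n+1}$ and $w=w_{n,a}$. Applying (4.1) to $(0,0,y^2,w^2)$ gives
$$\kappa_nA_n\le\frac{b_n+b_{n+2}}{y^2}\cdot\frac{b_n+b_{n-1}}{b_{n-1}-b_{n+2}}\Big(1-\frac{y^2}{w^2}\Big)\le\frac{8b_n}{y^2}.$$
The last step uses $y/w>b_{n+2}/b_{n-1}$. Multiplying by $b_{n-1}$ gives the upper bound.

Together the bounds give $e_{n+1}\le C(2/3)^{n/2}b_{n-1}\le C(2/3)^{n/2}e_{n-1}$, and the remaining assertions follow. ∎

**Corollary 7.** *The distortion of $h_n$ on $[0,z_n^2]$ is bounded independently of $n$, where $V_n=[0,z_n]$.*

*Proof.* The image of this interval lies in $[-e_n,e_n]$, and $e_n=\alpha_{n-1}b_{n-1}$. By (4.2), it suffices to bound $\alpha_n=e_{n+1}/b_n$ away from $1$.

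If $b_n\ge b_{n-1}/2$, then $\alpha_n\le2e_{n+1}/b_{n-1}$, which is small. Otherwise let $\xi\in L_n$ satisfy $g_n(\xi)=b_n$. Then $e_{n+1}<\xi<w_{n,1}\le b_n$. By (4.2), $h_n$ has distortion at most $10$ on $[0,\xi^2]$. Since $b_{n+2}/b_n\to0$,
$$1-\alpha_n^2\ge\frac{\xi^2-e_{n+1}^2}{\xi^2}\ge\frac{b_n-b_{n+2}}{20b_n}\ge\frac1{40}.\qquad∎$$

Let $0<x\in V_n$, and let $K$ be the distortion of $h_n$ on $[0,x^2]$. The mean value theorem gives
$$\frac{g_n(x)+b_n}{A_nx^2}\in[K^{-1},K],\qquad \frac{x\,g_n'(x)}{2(g_n(x)+b_n)}\in[K^{-1},K].\tag{5.3}$$
In particular, $z_n^2\le Cb_{n-1}^2/\Lambda_n$, so $z_n/b_{n-1}\to0$.

## 6. Proof of (C)

For $n\ge3$ and $1\le j\le a$, let
$$P_{n,j}=f^{jq_n}(V_{n+1}),\qquad \Phi_{n,j}=f^{q_{n+1}-jq_n}\big|_{P_{n,j}}.$$
By Lemma 2(b), $\Phi_{n,j}$ is the first entry map of the compact interval $P_{n,j}$ into $[-e_{n+1},e_{n+1}]$, and it is a diffeomorphism onto its image. We claim that
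$$|\Phi_{n,j}'|\ge C^{-1}(3/2)^{a-j}.\tag{6.1}$$

By compactness, we may assume that $n$ is large. In the notation of Lemma 2(c), the derivative has absolute value $g_{n-1}'(v_a)\prod_{i=j}^{a-1}g_n'(v_i)$. We estimate its factors.

- For $1\le i<a$ we have $g_n(v_i)=v_{i+1}>v_i$. So (5.3) gives $g_n'(v_i)\ge2/K\ge C^{-1}$.
- For $i\le a-2$ we also have $h_n([0,v_i^2])\subset[-z_n,z_n]$. Since $z_n/b_{n-1}\to0$, (4.2) makes $K$ close to $1$. So $g_n'(v_i)\ge3/2$.
- Finally, $v_a\le e_n\in V_{n-1}$ and $|g_{n-1}(v_a)|\le e_{n+1}$. So (5.3) at level $n-1$ gives $g_{n-1}'(v_a)\ge 2K^{-1}(b_{n-1}-e_{n+1})/e_n\ge C^{-1}$.

This proves (6.1).

Let $X_n$ be the closure of $\{x_m:|x_m|\le e_n\}$. If $e_{n+1}<|x_m|\le e_n$, then Lemma 3 gives $m=jq_n+m_{n+1}$ with $j\ge1$. Hence $\gamma_{n+1}<a_{n+2}$, so $|x_{m_{n+1}}|\in V_{n+1}$ and $x_m\in P_{n,j}$. Therefore
$$X_n\subset X_{n+1}\cup\bigcup_{j=1}^a\Phi_{n,j}^{-1}(X_{n+1}).$$

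Fix $d>0$, and let $\mathcal H^d_\infty$ denote $d$-dimensional Hausdorff content. By (6.1),
$$\mathcal H^d_\infty(X_n)\le M\,\mathcal H^d_\infty(X_{n+1}),\qquad M=1+C^d\sum_{i\ge0}(2/3)^{id}.$$
The constant $M$ is independent of $n$ and of $a_{n+1}$. By Proposition 6,
$$\mathcal H^d_\infty(X_3)\le M^n(2e_n)^d\longrightarrow0.$$
So $\dim_HX_3=0$. By Lemma 3, $X=X_3\cup f(X_3)\cup f^2(X_3)$. Since $f$ is Lipschitz, $\dim_HX=0$. ∎

## 7. Proof of (D)

Assume that the $a_n$ are bounded. We run one computation twice. In the first pass, $\simeq$ means equality up to a factor bounded above and below by positive constants.

By (5.3) at the points $e_{n+1},y_1,\dots,y_{a-1}$,
$$b_n\simeq A_ne_{n+1}^2,\qquad y_{j+1}\simeq A_ny_j^2\quad(0<j<a).$$
Dividing consecutive relations gives
$$\delta_n^j\simeq\alpha_n^{2^j}\qquad(0<j<a).\tag{7.1}$$
Since $b_n/b_{n-1}=\alpha_{n-1}\prod_{0<j<a}\delta_n^j$, we obtain
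$$\Lambda_n^{-1}\simeq\alpha_n^2\,\frac{b_n}{b_{n-1}}\simeq\alpha_n^{2^a}\alpha_{n-1}.\tag{7.2}$$
Also, (5.3) shows that each of the $a$ factors in (5.1) is $\simeq2$. Thus
$$\Lambda_{n+1}\simeq2^a\Lambda_n.\tag{7.3}$$

By (7.2) and (7.3) at level $n-1$,
$$\alpha_{n-1}^2\ge\alpha_{n-1}^{2^{a_n}}\alpha_{n-2}\ge C^{-1}\Lambda_n^{-1}.$$
So (7.2) gives $\alpha_n^{2^a}\le C\Lambda_n^{-1/2}$. By Proposition 6 and (7.1), $\alpha_n$ and all the $\delta_n^j$ are exponentially small.

Next we show that the distortion tends to $1$ exponentially fast. For $1\le k\le q_n$, the orbit of $x_k$ first enters $[-e_n,e_n]$ at $x_{q_n}$. It reaches $[-e_3,e_3]$ in at most two steps, and then passes through at most $n$ of the maps $\Phi_{l,j}$. So (6.1) gives
$$|(f^{q_n-k})'(x_k)|\ge C^{-n}.$$

Let $J=h_n^{-1}(\tfrac12B_n)$. For large $n$, the interval $f^{k-1}\psi(J)$ contains $x_k$, and $f^{q_n-k}$ has bounded distortion on it by Lemma 5. Its length is therefore at most $C^nb_{n-1}$. Since $q_n\le C^n$, Proposition 6 shows that
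$$\ell(J)\le q_nC^nb_{n-1}$$
is exponentially small. Now (4.2) with $\tau=2\alpha_{n-1}$ shows that $h_n$ has distortion $1+O(p^n)$ on $[0,z_n^2]$, for some $p<1$.

The only errors in (7.1)–(7.3) came from this distortion and from neglecting the ratios $b_{n+2}/b_n$, $b_n/y_{j+1}$ and $b_{n+1}/b_{n-1}$. All these errors are now exponentially small. So (7.1)–(7.3) hold with $\sim$ in place of $\simeq$. Relation (7.1) is the second formula of (D), and substituting (7.2) into (7.3) gives the first.

Finally, undoing the conjugacy $\varphi$ changes each $\delta_n^j$ by a factor $1+O(b_{n-1})$, which does not affect these formulas. ∎
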